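# A short proof of the Wasserstein rate for space-time Markov chain approximations of general diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostakis, Lejay and Villemonais proved that a general one-dimensional diffusion is approximated by its space-time Markov chain, in the pathwise $p$-Wasserstein distance, at every rate $\delta<\frac14\wedge\frac1p$ in the grid size $\varepsilon$. We give a short proof based on the maximal inequality for nonnegative supermartingales. It yields the stronger bound $\varepsilon^{1/4}\sqrt{\log(1/\varepsilon)}$, as $\varepsilon\to0$, for every $p$.

## 1. The result

### Setting

Let $X$ be a regular diffusion without killing, on natural scale, on an open interval $I$. Accessible endpoints are treated in Section 3. The speed measure $m$ is normalized so that, for $[a,b]\subset I$, the exit time $\zeta_c$ from $c=(a,b)$ satisfies

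$$
E_y\zeta_c=\int_c\frac{(y\wedge z-a)(b-y\vee z)}{b-a}\,m(dz)\le |c|\,m(c),\qquad y\in c. \tag{1}
$$

As in [ALV], we assume that for some $k>0$,

$$
m(dy)\ge \frac{k\,dy}{1+y^2}\quad\text{on } I. \tag{H}
$$

Let $g\subset I$ have no accumulation point in $I$. The *cell* $c(y)$ of $y\in g$ is the open interval between the two neighbours of $y$ in $g$. We call $g$ a *covering grid* if the cells cover $I$. Its size is

$$
|g|_X=\sup_{y\in g}\,|c(y)|\,m(c(y)).
$$

The *space-time Markov chain approximation* $\tilde X$ is the following walk on $g$. Its initial law is that of $X$ at its first visit to $g$. From $y$ it jumps to a neighbour $z$ with probability $P_y(X_{\zeta_{c(y)}}=z)$, and this step takes the time

$$
\theta(y,z)=E_y\big[\zeta_{c(y)}\mid X_{\zeta_{c(y)}}=z\big].
$$

(The displayed formula for the initial law in [ALV] interchanges two probabilities. We follow their verbal definition.)

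Fix a starting point $x\in I$ and a horizon $T>0$. Let $\mathcal W_p$ be the infimum of $\|\sup_{t\le T}|X_t-\tilde X_t|\|_p$ over all couplings of the two processes.

### Previous results

Étoré and Lejay [EL] introduced the scheme for uniformly elliptic diffusions. The general result is the following.

**Theorem A** ([ALV, Theorem 2.1]). *Assume* (H) *and let $g$ be a covering grid. For all $p\ge1$, $0<\delta<\frac14\wedge\frac1p$, $T>0$ and $x\in I$, there is a constant $C$ such that $\mathcal W_p\le C|g|_X^\delta$.*

Anagnostakis [A] extends the same proof strategy to metric graphs, with the same range of exponents. I know of no other proof of Theorem A. For a different scheme, with constant time steps, Ankirchner, Kruse and Urusov [AKU] obtain every rate below $\frac14$ under (H).

### What is new

The main contribution is the short proof in Section 2, which uses no result from these papers. It also gives a stronger statement.

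**Theorem 1.** *Assume* (H)*, and let $p\ge1$ and $T,\bar\varepsilon\in(0,\infty)$. There is $C=C(p,T,k,\bar\varepsilon)$ such that, for every $x\in I$ and every covering grid with $|g|_X\le\varepsilon\le\bar\varepsilon$,*

$$
\mathcal W_p\le C\,(1+|x|)\,\varepsilon^{1/4}\sqrt{\log(e+1/\varepsilon)} .
$$

Taking $\varepsilon=|g|_X$ gives Theorem A for all $\delta<\frac14$, without the restriction $\delta<1/p$. The constant is uniform over all grids of size at most $\bar\varepsilon$, where $\bar\varepsilon$ is arbitrary.

The dependence on $\bar\varepsilon$ cannot be removed from either theorem. For Brownian motion started at $0$ and $g=a(2\mathbb Z+1)$, we have $\mathcal W_p\ge a$ and $|g|_X=32a^2$, and $a$ can be arbitrarily large.

**Idea of the proof.** The walk stays within one cell of a time change $X_{\sigma(t)}$ of the diffusion. We bound $|\sigma(t)-t|$ by an affine function of $t$. We bound the increments of $\operatorname{arsinh}X$ by an affine function of the elapsed time. In both bounds the intercept is random and has an exponential tail. Substituting the first bound into the second gives the rate.

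## 2. Proof of Theorem 1

### Preliminaries

Besides Itô's formula, the strong Markov property and optional stopping, we use two textbook facts.

* **Time change** [RW, Theorem V.47.1], in the normalization (1). We may write $X_t=B_{\gamma_t}$. Here $B$ is a Brownian motion with local times $L^y_u$, run until it leaves $I$, and $\gamma$ is the inverse of $A_u=\frac12\int_I L_u^y\,m(dy)$. In particular, $X$ is a continuous local martingale with $\langle X\rangle=\gamma$.
* **Ville's maximal inequality** [V]. A nonnegative supermartingale $N$, in discrete time or with continuous paths, satisfies $P(\sup N>a)\le EN_0/a$ for $a>0$.

Call a random variable $\xi\ge0$ *tame* if $P(\xi>r)\le4e^{-r}$ for all $r\ge0$. Ville's inequality, applied once for each sign, gives:

> **(V)** If $V_0=0$ and both $e^{U-V}$ and $e^{-U-V}$ are supermartingales with initial mean at most $2$, then $\sup(|U|-V)$ is tame.

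For tame variables $\xi,\xi_1,\dots,\xi_n$ and $q\ge1$, we have

$$
Ee^{\xi/2}\le5,\qquad \big\|\max_{i\le n}\xi_i\big\|_q\le\log n+C_q. \tag{2}
$$

The first bound follows by integrating the tail. The second holds because $(\max_i\xi_i-\log n)^+$ is tame, by a union bound.

We may assume $\bar\varepsilon=1$. Indeed, replacing $X_t$ and $\tilde X_t$ by $X_{\bar\varepsilon t}$ and $\tilde X_{\bar\varepsilon t}$ divides $m$, $k$, $T$ and $\varepsilon$ by $\bar\varepsilon$. Put

$$
h=\sqrt\varepsilon\le1 .
$$

From now on, $C$ denotes constants depending only on $p,T,k$.

We use the embedding coupling of [EL, ALV]. Let $\tau_0=\inf\{t\ge0:X_t\in g\}$ and $Y_n=X_{\tau_n}$, where $\tau_{n+1}$ is the first exit time from $c(Y_n)$ after $\tau_n$. These times are finite by (1). They tend to infinity because $X$ is continuous and $g$ is locally finite in $I$. Set

$$
\Delta_n=\tau_{n+1}-\tau_n,\qquad \theta_n=\theta(Y_n,Y_{n+1}),\qquad S_n=\sum_{i<n}\theta_i,
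$$

and let $\tilde X_t=Y_n$ for $S_n\le t<S_{n+1}$. Write $\mathcal G_n=\mathcal F_{\tau_n}$, where $(\mathcal F_t)$ is the usual filtration of $X$. By the strong Markov property, $\tilde X$ has the required law and

$$
\theta_n=E[\Delta_n\mid\mathcal G_n,Y_{n+1}]. \tag{3}
$$

### Step 1. The two clocks are close

Let $\zeta$ be the exit time from an open interval $c$ contained in a cell, and let $y\in c$. Since $\zeta^{j+1}=(j+1)\int_0^\zeta(\zeta-t)^j\,dt$, the Markov property gives

$$
E_y\zeta^{j+1}=(j+1)\,E_y\!\int_0^\zeta E_{X_t}[\zeta^j]\,dt .
$$

By (1) and induction,

$$
E_y\zeta^j\le j!\,\varepsilon^{j-1}E_y\zeta\le j!\,\varepsilon^j,\qquad j\ge1. \tag{4}
$$

We apply (V) to $U_n=(\tau_n-S_n)/(12h)$ and $V_n=S_n/12$. The increment of $\pm U-V$ at step $n$ is

$$
w=\frac{\pm(\Delta_n-\theta_n)-h\theta_n}{12h},\qquad\text{so}\qquad |w|\le\frac{\Delta_n+2\theta_n}{12h}.
$$

Write $E'=E[\,\cdot\mid\mathcal G_n]$. By (3), $E'w=-\frac1{12}E'\Delta_n$. By (3) and Jensen's inequality, $E'\theta_n^j\le E'\Delta_n^j$. Minkowski's inequality and (4) then give, for $j\ge2$,

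$$
E'|w|^j\le(4h)^{-j}E'\Delta_n^j\le j!\,4^{-j}h^{j-2}E'\Delta_n\le j!\,4^{-j}E'\Delta_n .
$$

Summing the exponential series,

$$
E'e^w\le1+\Big(-\frac1{12}+\sum_{j\ge2}4^{-j}\Big)E'\Delta_n=1 .
$$

Thus $e^{\pm U-V}$ are supermartingales. The time $\tau_0$ is either $0$ or an exit time covered by (4). Hence their initial means are at most $Ee^{\tau_0/(12h)}\le\sum_{j\ge0}(h/12)^j\le2$. By (V), there is a tame $\eta$ such that

$$
|\tau_n-S_n|\le h\,(S_n+12\eta)\qquad\text{for all }n .
$$

In particular $S_n\to\infty$, so the walk is defined for all times.

Let $\sigma$ be the piecewise linear function with $\sigma(S_n)=\tau_n$. Taking convex combinations in the last display gives

$$
|\sigma(t)-t|\le h\,(t+12\eta)\qquad\text{for all }t\ge0. \tag{5}
$$

If $S_n\le t<S_{n+1}$, then $\tau_n\le\sigma(t)<\tau_{n+1}$. Therefore *$X_{\sigma(t)}$ and $\tilde X_t$ lie in a common cell.*

### Step 2. A coordinate with bounded coefficients

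Let $Z=\operatorname{arsinh}X$ and $\tilde Z=\operatorname{arsinh}\tilde X$. In this coordinate every cell $c=(a,b)$ is short. Indeed, by Cauchy–Schwarz and (H),

$$
\operatorname{arsinh}b-\operatorname{arsinh}a=\int_c\frac{dy}{\sqrt{1+y^2}}\le\Big(\frac{|c|\,m(c)}k\Big)^{1/2}\le\frac h{\sqrt k}. \tag{6}
$$

Put $\kappa=2/k$. By (H) and the occupation formula, $du/(1+B_u^2)\le\kappa\,dA_u$. Substituting $u=\gamma_t$ gives $d\langle X\rangle_t/(1+X_t^2)\le\kappa\,dt$. Itô's formula now gives $Z=Z_0+M+D$, with a continuous local martingale $M$ and a drift $D$ satisfying

$$
d\langle M\rangle_t=\frac{d\langle X\rangle_t}{1+X_t^2}\le\kappa\,dt,\qquad
|dD_t|=\frac{|X_t|}{2\sqrt{1+X_t^2}}\,d\langle M\rangle_t\le\frac\kappa2\,dt .
$$

Consequently, for every $\lambda\ge1$,

$$
\exp\big(\pm\lambda(Z_t-Z_0)-\kappa\lambda^2t\big)\quad\text{are supermartingales.} \tag{7}
$$

Indeed, each is the positive local martingale $\exp(\pm\lambda M-\frac12\lambda^2\langle M\rangle)$ multiplied by a positive, adapted, nonincreasing process.

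### Step 3. The error in this coordinate

Fix $\lambda\ge1$. For each integer $0\le i\le T/h$, apply (V) to (7) restarted at time $ih$. This shows that

$$
\xi_i=\sup_{u\ge ih}\big(\lambda|Z_u-Z_{ih}|-\kappa\lambda^2(u-ih)\big)
$$

is tame. Let $\xi^*=\max_i\xi_i$.

For $t\le T$ and any $s\ge0$, compare both $Z_s$ and $Z_t$ with $Z_{ih}$, where $i=\lfloor(s\wedge t)/h\rfloor$. Since $(s-ih)+(t-ih)\le|s-t|+2h$, we obtain

$$
|Z_s-Z_t|\le\kappa\lambda\,(|s-t|+2h)+2\xi^*/\lambda. \tag{8}
$$

This holds pathwise for all $s$, so we may take $s=\sigma(t)$. By Step 1 and (6), $|Z_{\sigma(t)}-\tilde Z_t|\le h/\sqrt k$. Together with (5), this gives

$$
R:=\sup_{t\le T}|Z_t-\tilde Z_t|\le\frac h{\sqrt k}+\kappa\lambda h\,(T+2+12\eta)+\frac{2\xi^*}\lambda .
$$

Let $\Lambda=\log(e+1/\varepsilon)$. By (2), $\|\eta\|_{2p}\le C$ and $\|\xi^*\|_{2p}\le\log(1+T/h)+C\le C\Lambda$. Choosing $\lambda=\sqrt{\Lambda/h}\ge1$ gives

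$$
\|R\|_{2p}\le C\sqrt{h\Lambda}=C\,\varepsilon^{1/4}\sqrt{\log(e+1/\varepsilon)}. \tag{9}
$$

### Step 4. Back to the original coordinate

Let $H=\sup_{t\le T}e^{|Z_t|\vee|\tilde Z_t|}$. The mean value theorem for $\sinh$ gives $\sup_{t\le T}|X_t-\tilde X_t|\le RH$. By Cauchy–Schwarz and (9), it remains to show that

$$
\|H\|_{2p}\le C(1+|x|). \tag{10}
$$

The walk inherits the supermartingales (7), with its own clock. For any $\lambda\ge1$, (3) and Jensen's inequality give $e^{-\kappa\lambda^2\theta_n}\le E[e^{-\kappa\lambda^2\Delta_n}\mid\mathcal G_n,Y_{n+1}]$. The increment $Z_{\tau_{n+1}}-Z_{\tau_n}$ is a function of $(Y_n,Y_{n+1})$, so

$$
E'e^{\pm\lambda(Z_{\tau_{n+1}}-Z_{\tau_n})-\kappa\lambda^2\theta_n}\le
E'e^{\pm\lambda(Z_{\tau_{n+1}}-Z_{\tau_n})-\kappa\lambda^2\Delta_n}\le1 .
$$

The last inequality is optional stopping for the nonnegative supermartingales (7). Thus $\exp(\pm\lambda(\tilde Z_{S_n}-\tilde Z_0)-\kappa\lambda^2S_n)$ are supermartingales.

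Take $\lambda=4p$ and apply (V), both to these processes and to (7). We obtain tame variables $\xi,\tilde\xi$ such that, for all $t\le T$,

$$
2p\,|Z_t-Z_0|\le8\kappa p^2T+\xi/2,\qquad 2p\,|\tilde Z_t-\tilde Z_0|\le8\kappa p^2T+\tilde\xi/2 .
$$

Also $e^{|Z_0|}\le1+2|x|$, and $|\tilde Z_0-Z_0|\le1/\sqrt k$ by (6). Hence

$$
H^{2p}\le C(1+|x|)^{2p}\big(e^{\xi/2}+e^{\tilde\xi/2}\big).
$$

Now (2) gives (10), and Theorem 1 is proved. ∎

**Remark.** If $m(dy)\ge k\,dy$, take $Z=X$ and $\tilde Z=\tilde X$, and stop after Step 3. The factor $1+|x|$ then disappears, which recovers [ALV, Remark 3].

## 3. Accessible endpoints

Section 2.4 of [ALV] states an extension to intervals containing one or both endpoints, and omits the proof. We include it for completeness.

Endpoints that belong to $I$ are required to be grid points. The cell of a left endpoint $\ell$ is $[\ell,b)$, where $b$ is the next grid point; right endpoints are symmetric. These cells count in $|g|_X$.

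* At an absorbing endpoint the walk stops, and we count no speed mass at that point.
* At a reflecting, possibly sticky, endpoint $\ell$, the walk moves to $b$ after the time $E_\ell\zeta_{[\ell,b)}=\int_{[\ell,b)}(b-z)\,m(dz)$.

**Corollary 2.** *Theorem 1 holds in this setting. If an endpoint is reflecting, $C$ may also depend on $I$.*

*Proof.* Suppose first that every endpoint in $I$ is absorbing. The time change representation holds until absorption, after which $X$ and $\langle X\rangle$ are constant. So Step 2 is unchanged.

When $Y_n$ is absorbing, insert a dummy step: $\tau_{n+1}=\tau_n+\varepsilon$ and $\theta_n=\varepsilon$. Dummy steps do not alter $\tilde X$. They satisfy (3) and $E'\Delta_n^j\le j!\,\varepsilon^{j-1}E'\Delta_n$, and $X_{\sigma(t)}=\tilde X_t$ during them. The proof therefore applies as written.

If there are reflecting endpoints, unfold $I$ by mirror reflection in them: once if there is one, and repeatedly if there are two. This gives an interval $\hat I$ and a $1$-Lipschitz folding map $\pi:\hat I\to I$. Let $\hat m$ be the sum of $m$ and its mirror images, so that atoms at reflecting endpoints are doubled. Let $\hat X$ be the natural-scale diffusion on $\hat I$ with speed measure $\hat m$, started at $x$ and absorbed at any endpoint belonging to $\hat I$.

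By symmetry, $\pi(\hat X)$ is a diffusion on natural scale. By (1), it has the same mean exit times as $X$, including from $[\ell,b)$ at a reflecting endpoint $\ell$. It thus has the same speed measure, and hence the same law, as $X$. By the same symmetry, $\pi$ maps the walk of $\hat X$ on $\hat g=\pi^{-1}(g)$ to the walk of $X$ on $g$.

Unfolding at most doubles the length and the mass of a cell, so $|\hat g|_{\hat X}\le4|g|_X$. For a reflecting endpoint $\ell$ we have $|\pi(y)|\le|y|+2|\ell|$. Hence $\hat m$ satisfies (H) with a constant depending only on $k$ and $I$. Apply the case already proved to $\hat X$, and then apply $\pi$. ∎

## 4. Comparison with the earlier proof

The table lists the ingredients of the proof in [ALV], in the numbering of the arXiv version, and what takes their place here.

| In [ALV] | Here |
|---|---|
| Green-function recursions and ratio bounds for exit-time moments conditioned on the exit side (Proposition 3.2, Lemma 4.1, Corollary 4.2) | The unconditional bound (4). The holding times enter only through (3). |
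| Conditioning on the whole embedded chain, an enlarged filtration and an $L^2$ clock estimate (Lemmas A.1 and 4.5, Proposition 4.6, Theorem 4.7) | The one-step inequality $E'e^w\le1$, in the ordinary filtration. |
| A separate tail bound for the random time horizon, and a summation over its values (Lemmas 4.3–4.4, Section 5.2) | Not needed, because (8) holds for all $s\ge0$. |
| Moment bounds by comparison with an auxiliary SDE and Gronwall's lemma (Lemma 5.1) | (V) applied to (7) and to its copy for the walk. |
| Moments of a Hölder norm of the path, with the proof referred to earlier work (Proposition 5.2) | (V) applied to (7) on a single time mesh, with no chaining. |

The restriction $\delta<1/p$ in Theorem A comes from the $L^2$ clock estimate, which (5) replaces.

The individual devices are classical. The recursion behind (4) is Kac's moment argument (see [FP]), and the series estimate in Step 1 is of Bernstein type. The use of Ville's inequality to obtain affine bounds valid for all times is developed systematically in [HRMS]. The map $\operatorname{arsinh}$ is the Lamperti transform of $dX=\sqrt{1+X^2}\,dB$. Unfolding a reflecting boundary is standard and also appears in [ALV].

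We do not claim that the rate is optimal among all couplings. For Brownian motion on a uniform grid, the coupling of [KMT] does better.
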